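\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcounter{stm}
\newcommand{\stm}[1]{\par\medskip\noindent\stepcounter{stm}\textbf{#1 \thestm.} }
\newcommand{\lead}[1]{\par\medskip\noindent\textit{#1} }
\newcommand{\sect}[1]{\begin{center}\textsc{#1}\end{center}}
\newcommand{\qed}{\hfill$\square$}
\def\R{\mathbb R}\def\C{\mathbb C}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\Large\textbf{Makeev's universal cover conjecture fails\\
in every dimension above three}}

\bigskip\textbf{Abstract}

\medskip\begin{minipage}{.78\textwidth}
Makeev conjectured that every set of diameter 1 in $\R^d$ fits in the
polytope cut out by the centered strips of width 1 perpendicular to the
edges of a regular simplex. This is known for $d\le3$. We disprove it for
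every $d\ge4$. The same method shows that, for $d\ge3$, the strips
perpendicular to $\frac12d(d+1)$ equiangular lines never form a universal
cover, which includes Chen's examples in dimensions 3, 7 and 23 [C].
We also raise Chen's lower bound for the volume of a universal cover
in $\R^3$ from $0.545193$ to $0.55396$. No computer calculation is needed.
\end{minipage}
\end{center}

\sect{1. Introduction}

\stm{Definition} A \textbf{universal cover} in $\R^d$ is a convex set that
contains a congruent copy of each subset of $\R^d$ of diameter 1.

For a finite set $N=-N$ of unit vectors spanning $\R^d$, put
$K(N)=\{x:\<x,u\>\le\frac12\text{ for all }u\in N\}$. This polytope has
$|N|$ facets and is circumscribed about a ball of diameter 1.
\textbf{Makeev's polytope} is $M_d=K(\{p_j-p_k:j\ne k\})$, where
$p_0,\ldots,p_d$ are the vertices of a regular simplex with unit edges.

\medskip Lebesgue's problem asks how small a universal cover can be.
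The smallest known covers in dimensions 2 and 3 are obtained by trimming
the regular hexagon $M_2$ and the rhombic dodecahedron $M_3$ [G2, C].
That $M_2$ is a universal cover is due to P\'al [P]. For $M_3$ this was proved
independently by Makeev [M3], Kuperberg [K], and Hausel, Makai and
Sz\H ucs [HMS].

Makeev proved that $K(N)$ can be a universal cover only if
$|N|\le d(d+1)$ [M1]. In 1994 he conjectured that $M_d$, which has exactly
this many facets, is always a universal cover [M2]. Kuperberg showed that
the Euler class which proves the conjecture for $d=3$ vanishes for $d\ge4$,
leaving the question open [K].

Recently Chen [C] constructed other universal covers with $d(d+1)$ facets
in all dimensions. Chen also showed that three polytopes with $d(d+1)$
facets are not universal covers [C, Thm.~2]: the regular dodecahedron,
the dual of the $3_{21}$ polytope, and a polytope associated with the group
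$\mathrm{Co}_3$. Their facets are perpendicular to 6, 28 and 276
equiangular lines in $\R^3$, $\R^7$ and $\R^{23}$.

Part (i) of our main theorem, proved in Section 2, contains these three
examples. Part (ii), proved in Section 3, settles Makeev's conjecture in
all remaining dimensions.

\stm{Theorem} (i) If $d\ge3$ and $N$ consists of the unit vectors on
$\frac12d(d+1)$ equiangular lines in $\R^d$, then $K(N)$ is not a
universal cover.
\\(ii) For every $d\ge4$, Makeev's polytope $M_d$ is not a universal cover.
\\In both cases the uncovered set can be taken to be a smooth, strictly
convex body of constant width 1, arbitrarily close to a ball.

\medskip Thus $M_d$ is a universal cover exactly when $d\le3$. Our bodies
are generic members of an explicit finite-dimensional family; we do not
single out a particular one.

Every strictly convex body in $\R^3$ is inscribed in an affine image of
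$M_3$, meaning that it lies in the polytope and meets all its facets
[K, Thm.~1]. This result also stops at dimension 3.

\stm{Corollary} For every $d\ge4$, some smooth, strictly convex body in
$\R^d$ is inscribed in no affine image of $M_d$.

\medskip Chen placed the least volume of a universal cover in $\R^3$
between $0.545193$ and $0.655984$ [C, Thm.~3]. In Section 4 we improve the
lower end of this interval.

\stm{Theorem} Every universal cover in $\R^3$ has volume at least
\[\frac\pi{12}\left[1+\frac{9\sqrt3}2-2\pi+6\arccos\frac{1+\sqrt3}4
-\Big(\frac{21}2+\sqrt3\Big)\sqrt{\frac{9-4\sqrt3}{11}}\,\right]>0.55396.\]

\sect{2. Non-Universal Covers from Circle Actions}

We start with the standard passage from bodies to odd functions.

\stm{Lemma} (See [K, Prop.~1] and [C, Lemma 8].) Let $f$ be an odd
polynomial such that for no $A\in O(d)$ does $f$ agree on $AN$ with a
linear function. For small $\eps>0$, the function $\frac12+\eps f$ on
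$S^{d-1}$ is the support function of a smooth, strictly convex body $X$ of
constant width 1, and no congruent copy of $K(N)$ contains $X$.

\lead{Proof.} For small $\eps$, the Hessian of the 1-homogeneous extension
of $\frac12+\eps f$ is positive definite on the tangent spaces of the
sphere, since this is so for $\eps=0$. This gives $X$. If
$X\subset AK(N)+b$, then $\eps f(u)\le\<b,u\>$ for $u\in AN$. Both sides
are odd, so they are equal on $AN$.\qed

\medskip When $|N|=d(d+1)$, linearity of $f$ on $AN$ amounts to
$\binom d2=\dim O(d)$ equations for $A$. If $f$ is invariant under a circle
in $O(d)$, the solutions come in circles, so one expects none for generic
$f$. This refinement of Makeev's dimension count [M1] is due to Chen [C],
who used the rotations of one plane. The difficulty is that equations are
lost when several normals lie in one orbit. We add two ingredients: a bound
on this loss by means of quadratic forms, and a circle that turns two
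planes at different speeds.

\stm{Definition} A set $N=-N$ of $d(d+1)$ unit vectors is
\textbf{perfect} if every even function on $N$ is the restriction of a
unique quadratic form on $\R^d$.

\medskip From now on $N$ is perfect. Write $\R^d=P\oplus F$ orthogonally,
and let the circle act in one of the following ways, where $h\in F$:
\begin{align*}
\text{(I)}&\quad P=\C,&(z,h)&\mapsto(e^{i\theta}z,h),
 &J&=(|z|^2,h);\\
\text{(II)}&\quad P=\C^2,&(z,w,h)&\mapsto(e^{i\theta}z,e^{2i\theta}w,h),
 &J&=(|z|^2,|w|^2,z^2\bar w,h).
\end{align*}
Two vectors $u,u'$ lie in the same orbit, written $u\sim u'$, if and only
if $J(u)=J(u')$.

\stm{Definition} Fix $A\in O(d)$ and call the elements of $AN$
\textbf{normals}. A normal $u$ is \textbf{null} if $u\sim-u$. Its
\textbf{class} is $[u]=\{u'\in AN:u'\sim\pm u\}$. Let $W$ be the space of
quadratic forms that are constant on each class and zero on null normals.
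Let
\[E=\{x\in\R^d:\<x,u\>=\<x,u'\>\text{ for all normals }u\sim u'\}.\]

As $N$ is perfect, the indicator functions of the non-null classes form a
basis of $W$. Their sum is denoted by $\Lambda$. We have $E=F\oplus E_0$
with $E_0\subset P$, and we put $r=\dim E_0$. Null normals lie in $E^\perp$.

We identify a vector $x$ with the linear form $\<x,\cdot\>$. For subspaces
$Y,Z$, let $YZ$ be the span of the quadratic forms $yz$ with $y\in Y$ and
$z\in Z$. Then $FE\subset E^2\subset W$. Forms in $FE$ vanish on $P$, and
forms in $E^2$ have $E^\perp$ in their kernel. (The kernel of a quadratic
form means that of its symmetric bilinear form.) Put $U=W/FE$.

We use two facts about semialgebraic sets [BCR, Prop.~2.9.10 and
Thm.~9.3.2]. Each is a finite disjoint union of connected smooth
semialgebraic manifolds. If all fibers of a semialgebraic surjection
$Y\to Z$ have dimension at most (at least) $k$, then $\dim Y$ is at most
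(at least) $\dim Z+k$.

By the first fact, we can divide $O(d)$ into finitely many such manifolds,
called \textbf{strata}, on each of which the set
$\{(v,v')\in N^2:Av\sim Av'\}$ is constant. For action (II) we also require
the set of $v\in N$ with $w(Av)=0$ to be constant.

\stm{Lemma} Suppose that $\dim\Sigma\le\dim W-\dim E$ at every point of
every stratum $\Sigma$. Then almost every invariant odd polynomial of
degree at most $3d(d+1)$ satisfies the hypothesis of Lemma 5.

\lead{Proof.} Let $\mathcal P$ be the space of these polynomials. Let $I$
be the semialgebraic set of $(f,A)\in\mathcal P\times O(d)$ such that $f$
agrees with a linear function on $AN$.

Fix $A$, and let $\mathcal O$ be the space of odd functions $\phi$ on $AN$
with $\phi(u)=\phi(u')$ whenever $u\sim u'$. There is one free value for
each non-null class, so $\dim\mathcal O=\dim W$. The linear functions in
$\mathcal O$ form a copy of $E$. Given $\phi\in\mathcal O$, Lagrange
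interpolation provides a polynomial $g$ of degree less than $d(d+1)$ with
$g\circ J=\phi$ on $AN$. Then $\frac12(g(J(x))-g(J(-x)))$ belongs to
$\mathcal P$ and restricts to $\phi$. So $\mathcal P\to\mathcal O$ is onto,
and the fiber of $I$ over $A$ has dimension $\dim\mathcal P-\dim W+\dim E$.

The hypothesis now gives $\dim I\le\dim\mathcal P$. Every nonempty fiber of
$I\to\mathcal P$ contains an orbit of the circle, which acts freely on
$O(d)$ by left multiplication. Hence the image of $I$ has dimension less
than $\dim\mathcal P$.\qed

\medskip Fix $A\in\Sigma$, and let $T$ be the space of skew-symmetric
matrices $\eta$ for which $\eta A$ is tangent to $\Sigma$. In the direction
$\eta$, a normal $u$ moves with velocity $\eta u$. If $u\sim u'$, then $u$
and $u'$ have equal $F$-components all along $\Sigma$. Differentiating gives
$\<\eta h,u-u'\>=0$ for $h\in F$, so $\eta F\subset E$. Thus the block
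$F\to P$ of $\eta$ defines a linear map
\[T\to\mathrm{Hom}(F,E_0).\]
Let $\sigma$ be the codimension of its image and $T_0$ its kernel.
Elements of $T_0$ preserve $F$ and $P$. Put
$\tau=\dim\{\eta|_P:\eta\in T_0\}$.

\stm{Lemma} The inequality in Lemma 8 holds at $A$ if
\begin{equation}\dim U+\sigma\ge r+\tau.\end{equation}

\lead{Proof.} With $m=\dim F$, we have
$\dim\Sigma\le(mr-\sigma)+\binom m2+\tau$ and $\dim E=m+r$, while
$\dim W=\dim U+\binom{m+1}2+mr$. Therefore
$\dim W-\dim E-\dim\Sigma\ge\dim U+\sigma-r-\tau$.\qed

\lead{Proof of Theorem 2(i).} Let $n=\frac12d(d+1)$, and let $\alpha$ be
the cosine of the common angle. For a normal $v$, the form
\[\frac{\<v,x\>^2-\alpha^2\|x\|^2}{1-\alpha^2}\]
is 1 at $\pm v$ and 0 at the other normals. So $N$ is perfect, and these
$n$ forms add up to $\|x\|^2$. Taking traces gives $\alpha^2=1/(d+2)$.
In particular $\alpha\ne\frac12$, so no three of the lines are coplanar.

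Use action (I). The null normals are those in $P$, and $\tau\le1$.
By Lemmas 5, 8 and 9 it is enough to prove $\dim U\ge r+1$. The subspace
$E^2/FE$ of $U$ has dimension $\binom{r+1}2$. This settles $r=2$, and for
$r\le1$ we only need $W\ne E^2$. Suppose $W=E^2$, so that $\Lambda$
vanishes on $E^\perp$.

If $r=0$, then $E^\perp=P$. But $P$ contains $k\le2$ of the lines, and
the trace of $\Lambda|_P$ is $2-k(1-2\alpha^2)/(1-\alpha^2)>0$.

If $r=1$, then $E^\perp$ is a line. Since $\Lambda\ne\|x\|^2$, there is a
null normal $v$, and it spans this line. Normals $u\sim u'$ differ by a
multiple of $v$. As no three lines are coplanar, every class is a single
pair $\pm u$. Hence $\dim W=n-1>\binom d2=\dim E^2$, a contradiction.\qed

\sect{3. Makeev's Polytope in Dimensions $d>3$}

Let $d\ge4$. The normals are now the \textbf{roots} $p_j-p_k$ of a regular
simplex with unit edges, which we may translate freely. A vertex outside a
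face projects orthogonally to the centroid of that face. If the origin is
the midpoint of an edge, the other vertices are perpendicular to the edge
and linearly independent, with $\|p_k\|^2=\frac34$ and
$\<p_k,p_l\>=\frac14$ for $k\ne l$.

Let $c$ be the centroid of the simplex. The coordinates
$x_k=\sqrt2\<x,p_k-c\>$ identify $\R^d$ isometrically with the hyperplane
$\sum x_k=0$ in $\R^{d+1}$. In particular,
\begin{equation}\sum_k\<x,p_k\>^2-\frac1{d+1}\Big(\sum_k\<x,p_k\>\Big)^2
=\frac12\qquad\text{if }\|x\|=1.\end{equation}
The roots form a perfect set, because the form
\begin{equation}B(x)=-2\sum_{j<k}\phi_{jk}x_jx_k\end{equation}
takes the prescribed value $\phi_{jk}$ at $\pm(p_j-p_k)$. For example,
\begin{equation}\Lambda(x)=\|x\|^2+2\sum_{j<k,\ p_j-p_k\text{ null}}x_jx_k.
\end{equation}
If $x$ is perpendicular to all null roots, then $x_j=x_k$ in each term,
so $\Lambda(x)\ge\|x\|^2$.

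We use action (II). Let $P_1,P_2$ be the $z$-plane and the $w$-plane,
$\pi_1,\pi_2$ the projections to them, and $Q_j(x)=\|\pi_jx\|^2$.
Write $\zeta=z^2\bar w$. A root is null exactly when it lies in
$P_1\cup P_2$. It then stays in its plane along $\Sigma$, so
\begin{equation}\eta v\in P_j\qquad\text{for every root }v\in P_j
\text{ and every }\eta\in T.\end{equation}
Multiplying the coordinates $z$ and $w$ by unit complex numbers does not
change the action. We use this to normalize one null root in each plane.

Let $t$ be the dimension of the space of forms
$B_\eta(x)=\<\pi_1x,\eta\pi_2x\>$ with $\eta\in T_0$. The form $B_\eta$
determines $\eta|_P$ up to infinitesimal rotations of $P_1$ and $P_2$,
so $\tau\le t+2$. By Lemmas 5, 8 and 9, Theorem 2(ii) follows once we
show that at every $A$,
\begin{equation}\dim U+\sigma\ge r+t+2.\end{equation}

\stm{Definition} Let $p_j-p_l$ be null and $k\ne j,l$. If the classes
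$[p_k-p_j]$ and $[p_k-p_l]$ differ, we call this unordered pair of classes
a \textbf{split}, and say that $p_k$ produces it with $p_j-p_l$.

\medskip The roots $p_k-p_j$ and $p_k-p_l$ are exchanged by the reflection
along $p_j-p_l$, so they have the same $|z|$, $|w|$ and $h$. If one were
null, both would lie in one orbit. Hence the classes of a split are not null.

Let $W_0\subset W$ consist of the forms that agree on the two classes of
each split. Its codimension $\gamma$ is at least 1 if there is a split,
and at least 2 if there are two different splits. Equivalently, $W_0$
consists of the forms in $W$ whose kernel contains all null roots. Indeed,
with the origin at the midpoint of a null edge $p_jp_l$, we have
$B(p_k-p_l)-B(p_k-p_j)=2B(p_k,p_j-p_l)$, and the other vertices $p_k$
together with $p_j-p_l$ span $\R^d$. In particular $E^2\subset W_0$ and
$\Lambda\in W_0$.

\stm{Lemma} Suppose that exactly $\nu$ of the planes $P_1,P_2$ contain a
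root. Let $V$ be spanned by $E^2$, the forms $B_\eta$ for $\eta\in T_0$,
and those $Q_j$ for which $P_j$ contains no root. Then $V\subset W_0$ and
$\dim(V/FE)\ge r+t+2-\nu$. Consequently (6) holds if $\gamma\ge\nu$.

\lead{Proof.} For $\eta\in T_0$, the derivative of $Q_1(u)$ in the
direction $\eta$ is $2B_\eta(u)$. Since $Q_1$ is constant on classes all
along $\Sigma$, the form $B_\eta$ is constant on classes. By (5) its kernel
contains the null roots. The listed forms $Q_j$ have both properties too.
So $V\subset W_0$.

Choose $x\in E_0$ with $\pi_jx\ne0$ for each $j$ such that $\pi_jE_0\ne0$.
Suppose that
\[B_\eta+\beta_1Q_1+\beta_2Q_2+xy\in FE,\qquad y\in E_0.\]
Restricting to $P_j$ gives $\beta_jQ_j+(\pi_jx)(\pi_jy)=0$. A product of
two linear forms on a plane is not definite, so $\beta_j=0$. Then
$\pi_jy=0$ by the choice of $x$. Hence $y=0$, and $B_\eta$ vanishes on $P$,
so $B_\eta=0$. This gives $t+(2-\nu)+r$ independent elements of $V/FE$.
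Finally, $\dim U\ge\dim(V/FE)+\gamma$.\qed

\stm{Lemma} Let the origin be the midpoint of $p_jp_l$, and let $k\ne j,l$.
\\(i) Let $p_j-p_l=(1,0,0)$ and $p_k=(iy,w,h)$. Then $p_k$ produces no
split with this root if and only if $yw=0$, or $h=0$ and $y^2=\frac14$.
In the latter case $p_k-p_j\sim-(p_k-p_l)$.
\\(ii) Let $p_j-p_l=(0,1,0)$ and $p_k=(z,is,h)$. Then $p_k$ produces no
split with this root if and only if $z=0$ or $(s,h)=0$. Moreover, some
vertex does produce a split.

\lead{Proof.} The two classes coincide if and only if the values of $\zeta$
at $p_k-p_j$ and $p_k-p_l$ are equal, or they are opposite and $h=0$.
These values are $(\frac14-y^2\mp iy)\bar w$ in (i) and
$z^2(\mp\frac12-is)$ in (ii). This gives both criteria.

Suppose that no vertex produces a split in (ii). Then all vertices with
$z\ne0$ lie in the 3-space $P_1\oplus\R(0,1,0)$. Two of them have
$\R$-independent $z$-coordinates, since the simplex spans $\R^d$. With
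$p_j$ and $p_l$ they form a tetrahedron spanning this 3-space, whose
centroid has $z\ne0$. A fifth vertex lies outside the 3-space and projects
to this centroid, so it has $z\ne0$, a contradiction.\qed

\lead{Proof of Theorem 2(ii).} By Lemmas 11 and 12(ii), it remains to prove
(6) in two situations: $\nu=2$ and there is exactly one split; or $\nu=1$,
the null roots lie in $P_1$, and there is no split.

\lead{The case of one split.} Normalize $p_0-p_1=(1,0,0)$ and
$p_2-p_3=(0,1,0)$. These edges are perpendicular, hence disjoint. With the
origin at the midpoint of $p_2p_3$,
\[p_0,p_1=(\pm\tfrac12+iy,is,h),\qquad p_k=(iy_k,is_k,h_k)\quad(k\ge4),
\qquad y^2+s^2+\|h\|^2=\tfrac12.\]

Suppose $(s,h)=0$. Then $y^2=\frac12$, the first four vertices span
$P_1\oplus\R(0,1,0)$, and $y_k=y/2$ for all $k\ge4$. Some $s_k$ is nonzero.
By Lemma 12, this $p_k$ produces a split with $|z|^2=\frac38$ and another
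with $|z|^2=\frac18$. This is excluded, so $(s,h)\ne0$.

Therefore $p_0$ and $p_1$ both produce the unique split with $p_2-p_3$.
Put $\zeta_j=\zeta(p_0-p_j)\ne0$ for $j=2,3$. Then
\[\zeta(p_1-p_j)=\lambda\zeta_j,\qquad
\lambda=\frac{(\frac12-iy)^2}{(\frac12+iy)^2},\qquad
\frac{\zeta_2}{\zeta_3}=\frac{-\frac12-is}{\frac12-is}.\]
If $\lambda\ne\pm1$, then $[p_1-p_j]\ne[p_0-p_j]$, so the two classes are
exchanged. This means $\lambda\zeta_2=\pm\zeta_3$ and
$\lambda\zeta_3=\pm\zeta_2$, where a minus sign requires $h=0$. It follows
that $\lambda^2=-1$, $h=0$ and $\zeta_2/\zeta_3=\pm i$. But then
$s^2=\frac14$, so $y^2=\frac14$ and $\lambda=-1$. Hence $\lambda=\pm1$
in any case, that is, $y=0$ or $y^2=\frac14$.

For $k\ge4$ we have
\begin{equation}\<p_0,p_k\>=yy_k+ss_k+\<h,h_k\>=\tfrac14.\end{equation}
This rules out $(s_k,h_k)=0$, which would give $y_k^2=\frac34$. So every
$p_k$ with $y_k\ne0$ produces the unique split with $p_2-p_3$. Comparing it
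with $p_0$, we find
\begin{equation}y_k^2=\tfrac14+y^2,\qquad s_k=\pm s,\qquad h_k=\pm h,
\end{equation}
where the two signs need not agree.

Suppose $y^2=\frac14$. Let $n_+$ and $n_-$ count the positive and the
negative $y_k$. For $x=(i,0,0)$, identity (2) becomes
\[\Big(2y+\frac{n_+-n_-}{\sqrt2}\Big)^2=\frac{(d+1)(n_++n_-)}2.\]
The left side is rational only if $n_+=n_-$. Then $(d+1)n_+=1$, which is
absurd.

Thus $y=0$, and by (2) at least two $y_k$ equal $\pm\frac12$. For each such
$k$, equation (7) reads $\pm s^2\pm\|h\|^2=\frac14$, whereas
$s^2+\|h\|^2=\frac12$. So the signs in (8) are opposite,
$\{s^2,\|h\|^2\}=\{\frac18,\frac38\}$, and the value of $s^2$ determines
both signs. Two such vertices therefore differ by $\pm(i,0,0)$. Hence $P_1$
is spanned by null roots, which gives $t=0$ by (5), and $E_0\subset\R q$
for $q=(0,i,0)$.

For the same $k$, we have $p_k-p_2\sim\delta(p_0-p_j)$ for some
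$j\in\{2,3\}$ and $\delta=\pm1$. Then $h_k=\delta h$, so $s_k=-\delta s$.
These two roots thus have different inner products with $q$, and $r=0$.

A root in $P_2$ other than $\pm(0,1,0)$ would be $(0,e^{i\theta},0)$ with
$\sin^2\theta\in\{\frac34,1\}$. Its inner product $s\sin\theta$ with $p_0$
would be irrational. This is impossible, since $p_0$ is the average of two
roots. So $q$ is perpendicular to all null roots and $\Lambda(q)>0$.
Hence $\Lambda\in W_0\setminus FE$, and $\dim U\ge\gamma+1=2$. This is (6).

\lead{The case of no split.} Normalize $p_0-p_1=(1,0,0)$, with the origin
at the midpoint. Write $a=(i,0,0)$ and $p_k=(iy_k,w_k,h_k)$ for $k\ge2$.
The $w_k$ span $P_2$ over $\R$.

The number $y_k=\mathrm{Im}\big(\overline{z(p_0-p_1)}\,z(p_k-p_0)\big)$
depends smoothly on the point of $\Sigma$. If $w_k\ne0$, it takes values in
$\{0,\pm\frac12\}$ by Lemma 12(i), so it is constant. We differentiate it
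using (5). The rotation of $P_1$ contributes nothing, and what remains is
\begin{equation}\<a,\eta(0,w_k,h_k)\>=0\qquad\text{if }\eta\in T
\text{ and }w_k\ne0.\end{equation}
For $\eta\in T_0$ this says $\eta a\perp P_2$. Together with (5), it gives
$t=0$.

Assume that (6) fails. By Lemma 11, we then have
\begin{equation}\sigma=0,\qquad\dim U=r+1,\qquad W=E^2+\R Q_2.\end{equation}

\textit{Claim:} There is a null root other than $\pm(p_0-p_1)$.

We finish the proof first and verify the claim afterwards. If the second
null edge met $p_0p_1$, a triangular face would span $P_1$. All other
vertices would have $y_k^2=\frac1{12}$, and one with $w_k\ne0$ would
produce a split. So the edges are disjoint, and we may assume
\[p_2,p_3=(\pm\tfrac i2,w_2,h_2),\qquad p_k=(0,w_k,h_k)\quad(k\ge4).\]
Here $|w_2|^2+\|h_2\|^2=\frac12$, and one of $w_2,h_2$ is zero by
Lemma 12(i). The plane $P_1$ lies in $E^\perp$ and in the kernel of every
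form in $W=W_0$. Also, (10) implies:
\begin{equation}\text{if $B\in W$ vanishes at a nonzero vector of
$P_2\cap E^\perp$, then $E^\perp\subset\ker B$.}\end{equation}

Suppose $h_2=0$. Then $p_2-p_0\sim-(p_2-p_1)$, so $p_2\in E^\perp$, and
hence $q=(0,w_2,0)\in E^\perp$. Choose $k\ge4$ with $w_k\notin\R w_2$, and
let $B\in W$ be the indicator of $[p_k-p_0]$. The root $p_2-p_0$ has a
different value of $|z|$, so $B(q)=B(p_2-p_0)=0$. By (11),
$p_2-p_0\in\ker B$, so $B(p_k-p_2)=B(p_k-p_0)=1$. But the values
$\zeta(p_k-p_0)=\frac14\bar w_k$ and
$\zeta(p_k-p_2)=\frac14(\bar w_2-\bar w_k)$ are neither equal nor opposite,
a contradiction.

Suppose instead $w_2=0$. The equation $w(p_2-p_0)=0$ holds along $\Sigma$,
and $\eta P_1\subset P_1$ by (5). So $\eta h_2\perp P_2$ for all
$\eta\in T$. Since $h_2\ne0$ and $E_0\subset P_2$, we get $\sigma\ge r$.
Hence $r=0$ and $P_2\subset E^\perp$.

In the coordinates of (3), each $q\in P_2$ has $q_0=q_1=q_2=q_3$, and this
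common value is zero for some $q\ne0$. By (3) and (11), a form in $W$ that
is supported on edges meeting $\{p_0,\ldots,p_3\}$ has $P_2$ in its kernel.
One such form is $-2(x_0+x_1)(x_2+x_3)$, the indicator of the roots with
$|z|^2=\frac12$. The linear forms $x_0,\ldots,x_3$ are independent because
$d\ge4$. So $q_0=\cdots=q_3=0$ for all $q\in P_2$.

Another such form is the indicator $B$ of $[p_k-p_0]$, where $k\ge4$ is
chosen with $w_k\ne0$. For $q\in P_2$ and all $x$, it satisfies
\[0=B(q,x)=-\sum_{j\le3}\sum_{l\ge4}\phi_{jl}q_lx_j.\]
If $\phi_{0l}\ne0$, comparing $\zeta$ and $h$ gives $p_l=\pm p_k$, so $l=k$.
The coefficient of $x_0$ is therefore $-q_k$. Thus $q_k=q_0=0$ for all
$q\in P_2$, which contradicts $w_k\ne0$.

\textit{Proof of the Claim.} Suppose that $\pm(p_0-p_1)$ are the only null
roots. Then $E_0$ lies in the 3-space $H=\R a\oplus P_2$. By (4),
\[\Lambda(x)=\<a,x\>^2+Q_2(x)+4\<c,x\>^2\qquad(x\in H),\]
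which is positive definite on $H$. From $\binom{r+1}2\le\dim U=r+1$ we get
$r\le2$. If $r=2$ then $W=E^2$, and if $r=0$ then $W=FE+\R Q_2$. In either
case every form in $W$ has rank at most 2 on $H$. So $r=1$, say $E_0=\R b$.

By (10), $\Lambda=\alpha b^2+\beta Q_2$ on $H$. Definiteness forces
$\alpha\ne0$ and $b\notin P_2$. Thus
\[a^2+4c^2=\alpha b^2+(\beta-1)Q_2\qquad\text{on }H.\]
The left side has rank at most 2, so $\beta=1$. Then the linear forms $a$
and $c$ are both multiples of $b$ on $H$. It follows that $a\in E_0$ and
$\sum w_k=0$.

Since $a\in E$, the relation $p_k-p_0\sim-(p_k-p_1)$ cannot hold when
$y_k\ne0$. By Lemma 12(i), every vertex with $w_k\ne0$ is therefore
$p_k=(0,w_k,h_k)$. There are at least three such vertices, because the
$w_k$ span a plane and add up to zero. They are linearly independent, so
some combination of them is a nonzero vector $h\in F$. By (9),
$\<a,\eta h\>=0$ for all $\eta\in T$. As $a\in E_0$, this gives
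$\sigma\ge1$, contrary to (10).\qed

\lead{Proof of Corollary 3.} Let $X$ be a body from Theorem 2(ii), and
suppose it is inscribed in $L(M_d)+b$ with $L$ linear. Opposite facets are
then at distance 1, so $\|L^{-\top}u\|=1$ for every root $u$. The roots
form a perfect set, so $L$ is orthogonal. This contradicts the choice
of $X$.\qed

\stm{Remark} Chen's counterexample for the dodecahedron is a cubic, but
no cubic form $f$ works for $M_d$. Center the simplex at 0 and rotate it to
maximize $\sum_jf(p_j)$. The bilinear form
$\sum_j\<\nabla f(p_j),x\>\<p_j,y\>$ is then symmetric. Evaluating it on
$p_k,p_l$ gives
$\<\nabla f(p_l),p_k\>-\<\nabla f(p_k),p_l\>=\<g,p_k-p_l\>$, where $g$ is
the mean of the $\nabla f(p_j)$. Hence
$f(p_k-p_l)=f(p_k)-f(p_l)+\<g,p_k-p_l\>$, which is linear on the roots.

\sect{4. A Lower Bound in $\R^3$}

Chen's lower bound comes from the convex hull of a ball and a tetrahedron.
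We replace the tetrahedron by a body of constant width, as Gibbs [G1] and
Mishra [Mi] did with polygons in the plane. We use the following theorem of
Rogers and Shephard [RS]: if the points of a bounded set move parallel to
one line, each with its own constant speed and with the speeds bounded,
then the volume of their convex hull is a convex function of time.

\lead{Proof of Theorem 4.} We double all lengths. Let $D$ be the unit ball.
Let $X$ be obtained by rotating the Reuleaux triangle with vertices
$(\pm1,0)$ and $(0,\sqrt3)$ about the vertical axis. Both bodies have
constant width 2. So the volume of a universal cover is at least
$\frac18\inf_b\Phi(b)$, where
$\Phi(b)=\mathrm{vol}\,\mathrm{conv}(D\cup(X+b))$.

By [RS], $\Phi$ is convex. It is also invariant under rotations about the
axis. Hence it suffices to minimize the convex function
$V(t)=\Phi(0,0,-t)$, and any critical point of $V$ is a global minimum.

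Let $t=\tan\theta$ with $0<\theta<\frac\pi6$. In a direction of latitude
$\varphi$, the translate of $X$ has support function
\[h(\varphi)=\begin{cases}
2-\cos\varphi-t\sin\varphi&0\le\varphi\le\frac\pi3,\\
(\sqrt3-t)\sin\varphi&\frac\pi3\le\varphi\le\frac\pi2,\end{cases}
\qquad h(-\varphi)=2-h(\varphi).\]
It exceeds 1 exactly on $(-2\theta,0)\cup(2\theta,\frac\pi2]$. So the
boundary of the hull consists of the following pieces.
\begin{itemize}
\item The zones $[-\frac\pi2,-2\theta]$ and $[0,2\theta]$ of the unit
sphere, of total area $2\pi$.
\item Three bands tangent to $D$ at latitudes $-2\theta$, $0$ and $2\theta$,
each swept out by a segment of length $t$. Their areas are
$\pi t(1+\cos2\theta)$, $2\pi t$ and $\pi t(3\cos2\theta-1)$.
\item The surface swept out by the arc $(2\cos\varphi-1,2\sin\varphi-t)$
for $2\theta\le\varphi\le\frac\pi3$.
\end{itemize}
The volume is one third of the integral of the support function with
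respect to surface area. Therefore
\begin{align*}\frac{3V(t)}{2\pi}&=1+t+2t\cos2\theta
+2\int_{2\theta}^{\pi/3}(2-\cos\varphi-t\sin\varphi)(2\cos\varphi-1)\,
\mathrm d\varphi\\
&=1+\frac{9\sqrt3}2-2\pi+12\arctan t-\frac{11}2t-\frac{8t}{1+t^2}.
\end{align*}
With $\xi=1/(1+t^2)$, the derivative of the last expression with respect to
$t$ is $20\xi-16\xi^2-\frac{11}2$. It vanishes at $\xi=\frac18(5+\sqrt3)$.
There $t^2=\frac1{11}(9-4\sqrt3)<\frac13$ and
$\cos2\theta=\frac14(1+\sqrt3)$. Substituting gives the expression in the
theorem for $\frac18V(t)$. Numerically, $t\approx0.4339875$,
$2\theta\approx0.8189169$ and $\frac18V(t)\approx0.553964$.\qed

\sect{References}
\begingroup\parindent=0pt\everypar{\hangindent=2em}

[BCR] J.\ Bochnak, M.\ Coste and M.-F.\ Roy (1998),
\textsl{Real Algebraic Geometry}.

[C] Y.\ Chen (2026), Note on Lebesgue's universal cover problem,
arXiv:2607.27227.

[G1] P.\ Gibbs (2014), A new slant on Lebesgue's universal covering
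problem, arXiv:1401.8217.

[G2] ------ (2018), An upper bound for Lebesgue's covering problem,
arXiv:1810.10089.

[HMS] T.\ Hausel, E.\ Makai Jr.\ and A.\ Sz\H ucs (2000), Inscribing cubes
and covering by rhombic dodecahedra via equivariant topology,
\textsl{Mathematika} \textbf{47}, 371--397.

[K] G.\ Kuperberg (1999), Circumscribing constant-width bodies with
polytopes, \textsl{New York J.\ Math.} \textbf5, 91--100.

[M1] V.\ V.\ Makeev (1982), Universal covers. II,
\textsl{Ukr.\ Geom.\ Sb.} \textbf{25}, 82--86 (in Russian).

[M2] ------ (1994), Inscribed and circumscribed polygons of a convex body,
\textsl{Math.\ Notes} \textbf{55}, 423--425.

[M3] ------ (1997), On affine images of a rhombo-dodecahedron circumscribed
about a three-dimensional convex body, \textsl{Zap.\ Nauchn.\ Sem.\ POMI}
\textbf{246}, 191--195 (in Russian).

[Mi] U.\ Mishra (2026), Curves of constant width and Lebesgue's covering
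problem, arXiv:2608.30538.

[P] J.\ P\'al (1920), \"Uber ein elementares Variationsproblem,
\textsl{Danske Vid.\ Selsk.\ Math.-Fys.\ Medd.} \textbf3.

[RS] C.\ A.\ Rogers and G.\ C.\ Shephard (1958), Some extremal problems for
convex bodies, \textsl{Mathematika} \textbf5, 93--102.

\endgroup
\end{document}
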